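# The Complexity of Replacing Voters under Every Pure Scoring Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzsimmons and Hemaspaandra showed that control by replacing voters is in P for 2-Approval, and that for First-Last it is equivalent to Exact Bipartite Matching under polynomial-time truth-table reductions. We classify the problem for every pure scoring rule. It is in P for five rules, equivalent to Exact Bipartite Matching for First-Last, and NP-complete for all others. We strengthen the equivalence to logspace many-one reductions, and we also classify exact adding, exact deleting and exact replacing. Our hardness reduction takes the scoring vector as input, so it applies to non-pure rules too.

## 1. Setting and results

A *scoring vector* for $m$ candidates is a rational vector $\alpha_1\ge\dots\ge\alpha_m$. A vote $v$ ranks the candidates and gives $v(c)=\alpha_i$ points to the candidate $c$ in position $i$. Votes are listed individually, and equal votes of different voters count as distinct objects. For a set $S$ of votes put $S(c)=\sum_{v\in S}v(c)$. Candidate $p$ *wins* $S$ if $S(p)\ge S(c)$ for all $c$.

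Vectors that differ by a positive scaling and an additive constant are *equivalent*. A *scoring rule* is a sequence of vectors $\alpha^m$ computable in time polynomial in $m$. It is *pure* if each $\alpha^m$ arises from $\alpha^{m+1}$ by deleting one entry [1].

Given registered votes $V$, unregistered votes $W$, a candidate $p$ and an integer $k\ge 0$, we ask whether $p$ can be made a winner as follows.

- **CCRV:** replace at most $k$ votes of $V$ by equally many votes of $W$.
- **CCRV!:** replace exactly $k$ votes.
- **CCAV!:** add exactly $k$ votes of $W$.
- **CCDV!:** delete exactly $k$ votes of $V$.

CCAV and CCDV are the "at most $k$" versions of the last two problems.

*Exact Matching* (EM) asks whether a graph with red and blue edges has a perfect matching with exactly $k$ red edges [12]. EBM is its restriction to bipartite graphs, given with their bipartition.

### Previous results

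Loreggia et al. [10] introduced CCRV. They and Erdélyi et al. [4] settled it for individual rules, including $t$-Approval for $t\neq2$ and $t$-Veto. Fitzsimmons and Hemaspaandra [5] then proved the following.

- For First-Last, $(1,0,\dots,0,-1)$, the problems CCAV!, CCRV and CCRV! are equivalent to EBM under polynomial-time disjunctive truth-table (dtt) reductions.
- For 2-Approval, CCAV! and CCRV are in P, and CCRV! is logspace many-one equivalent to EM.

Classifications of all pure rules are known for CCAV [7] and for CCDV and bribery [8]. I know of none for replacing voters or for the exact problems.

EM is in RP, and even in RNC [11]. A 2026 preprint of Du [2] claims that EBM is in P. Goel [6] obtains deterministic time $2^{n^{o(1)}}$ for EM from recently announced lower bounds for the permanent. We use neither preprint, and we do not improve the deterministic complexity of EM itself.

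### New results

Call a vector *special* if it is equivalent to one whose multiset of nonzero entries is

$$\emptyset,\quad \{1\},\quad \{-1\},\quad \{1,1\},\quad \{-1,-1\},\quad\text{or}\quad\{1,-1\}.$$

These six *types* are the trivial rule, Plurality, Veto, 2-Approval, 2-Veto and First-Last.

**Theorem 1.** For every pure scoring rule the complexities are as follows. A row applies if $\alpha^m$ is equivalent to the indicated vector for all large $m$. The symbol $\equiv$ denotes logspace many-one equivalence.

| Rule | CCRV | CCRV! | CCAV! | CCDV! |
|---|---|---|---|---|
| trivial, Plurality, Veto, 2-Veto | P | P | P | P |
| 2-Approval | P | $\equiv$ EM | P | P |
| First-Last | $\equiv$ EBM | $\equiv$ EBM | $\equiv$ EBM | $\equiv$ EBM |
| 3-Veto, or $(0,\dots,0,-b,-a)$ with fixed $a>b>0$ | NP-complete | NP-complete | NP-complete | P |
| every other pure rule | NP-complete | NP-complete | NP-complete | NP-complete† |

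† Under dtt reductions. This entry follows directly from [8].

The other hardness entries come from a stronger statement, proved without purity and without the earlier dichotomies.

An instance of 3-Dimensional Matching (3DM) consists of disjoint sets $X,Y,Z$ of size $q\ge1$ and a set $T\subseteq X\times Y\times Z$. It asks for $q$ disjoint triples, and is NP-complete [9]. We assume that every element lies in some triple, and call $n=3q+|T|$ the *size* of the instance.

**Theorem 2.** A polynomial-time algorithm does the following. Its input is a 3DM instance of size $n$ and any non-special vector $\alpha$ of length $m\ge2(n+1)^2$, written in binary. It outputs instances of CCRV, CCRV! and CCAV! with $m$ candidates. Under $\alpha$, each has the same answer as the 3DM instance.

Consequently these three problems are NP-complete for any scoring rule, pure or not, that has a non-special vector at some length in $[N,\mathrm{poly}(N)]$ for every $N$.

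Theorem 1 shows that the examples of [5] are the only possible exceptions to a P versus NP-complete dichotomy. If Du's claim holds, the First-Last row becomes P. Then CCRV has a full dichotomy, and 2-Approval-CCRV! is the only entry not known to be in P or NP-complete.

## 2. Hardness: proof of Theorem 2

Fix a non-special $\alpha$ of length $m\ge5$, and let $D=\alpha_1-\alpha_m>0$. A *gap* is any number $\alpha_i-\alpha_j$, so gaps lie in $[-D,D]$. The *lead* of $c$ in $S$ is $S(c)-S(p)$.

A *selection instance* consists of:

- $m$ candidates, namely $p$, a rival $r$, a set $R$ of *constrained* candidates, and at least one *dummy*;
- a set $W$ of votes that all put $p$ in one fixed position $i_0$ and $r$ in one fixed position $j_0$, where $\delta=\alpha_{j_0}-\alpha_{i_0}$ satisfies $|\delta|<D$;
- an integer $0\le k\le|W|$;
- for each $c\in R$, a *cap* $\kappa(c)$, presented as the sum of an explicit list of gaps.

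A *solution* is a set $W'\subseteq W$ of exactly $k$ votes in which every $c\in R$ has lead at most $\kappa(c)$.

### 2.1 From selection to control

The difficulty in CCRV is that the votes used to set the initial scores can themselves be removed. The rival will prevent this. Adjusting scores by one swap in a balanced block of votes is a standard device; see [1, 7].

**Lemma 3.** A selection instance can be transformed in polynomial time into equivalent instances of CCAV!, CCRV and CCRV!.

*Proof.* Call a vote $v$ *tame* if $v(r)-v(p)<D$. We first construct two kinds of blocks of tame votes.

For positions $i\ne j$, let $B(i,j)$ consist of $m-2$ votes with $p$ in position $i$ and $r$ in position $j$. The other candidates run through all cyclic shifts of an arbitrary initial arrangement on the remaining positions. Write $\Sigma=\sum_h\alpha_h$. In $B(i,j)$, candidate $p$ scores $(m-2)\alpha_i$, the rival scores $(m-2)\alpha_j$, and everyone else scores $\Sigma-\alpha_i-\alpha_j$.

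*Lowering blocks.* Since $\alpha$ is not Plurality, $\alpha_1-\alpha_2<D$. So all votes in $B(1,2)\cup B(2,1)$ are tame. In this block $r$ has lead $0$, and every candidate other than $p,r$ has lead $-\Delta$, where

$$\Delta=\sum_{h\ge3}\big[(\alpha_1-\alpha_h)+(\alpha_2-\alpha_h)\big]\ \ge\ D.$$

*Transfer blocks.* There is a permutation $\pi$ of the positions, without fixed points, such that $\alpha_{\pi(i)}-\alpha_i<D$ for all $i$:

- If $\alpha$ takes at least three values, let $\pi(1)=m$ and $\pi(i)=i-1$ for $i>1$.
- If it takes two values, each occurs at least twice, because $\alpha$ is neither Plurality nor Veto. Permute the positions of each value cyclically.

All votes of $\bigcup_i B(i,\pi(i))$ are tame, and together they give every candidate $(m-2)\Sigma$ points.

Fix a dummy $d$. Given $c\in R$ and positions $s\ne t$, choose $i$ with $\{i,\pi(i)\}\cap\{s,t\}=\emptyset$. This is possible because at most four values of $i$ are excluded. Choose the initial arrangement of $B(i,\pi(i))$ with $c$ in position $t$ and $d$ in position $s$. After forming the union, swap $c$ and $d$ in that one vote. The resulting block is tame. In it $c$ has lead $\alpha_s-\alpha_t$, the dummy $d$ has the opposite lead, and all other leads are $0$.

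*The registered votes.* Let $\ell$ bound the lengths of the lists presenting the caps, and put $L=\ell+2k$. Let $U$ consist of:

1. a set $U_0$ of $k$ votes with $p$ in position $j_0$ and $r$ in position $i_0$;
2. $L$ lowering blocks;
3. for each $c\in R$, transfer blocks that move from $d$ to $c$ a total of
$$\gamma(c)=L\Delta-\kappa(c)-\big(U_0(c)-U_0(p)\big)$$
points.

Each $\gamma(c)$ is an explicit sum of at most $2mL+\ell+k$ gaps. So $U$ has polynomial size, however large the entries of $\alpha$ are. Also $\gamma(c)\ge(L-\ell-k)D\ge0$.

All votes of $U$ are tame. In $U$, the rival has lead $-k\delta$, and each $c\in R$ has lead $-\kappa(c)$. Each dummy has lead at most $kD-L\Delta\le-kD$.

After any $k$ votes of $W$ are added, the rival ties with $p$ and no dummy beats $p$. Hence, for $|W'|=k$, candidate $p$ wins $U\cup W'$ if and only if $W'$ is a solution. This gives the CCAV! instance.

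For CCRV and CCRV!, register $U\cup V_0$, where $V_0$ consists of $k$ votes with $r$ first and $p$ last. Keep $W$ and $k$. The rival now has lead $k(D-\delta)$. One replacement lowers this lead by at most $D-\delta>0$. Since all votes of $U$ are tame, equality requires that the removed vote be in $V_0$.

So a successful action with at most $k$ replacements removes exactly $V_0$. The resulting electorates are precisely the sets $U\cup W'$ with $|W'|=k$. ∎

### 2.2 From 3DM to selection

Now let $m\ge2(n+1)^2$. In every vote below, dummies fill all positions not otherwise assigned.

**Case 1: no value occurs $n+2$ or more times in $\alpha$.** Then $\alpha$ has at least $2n+2$ distinct values. Give $p$ a position with the largest value and $r$ a position with the second largest value. Then $|\delta|<D$.

Let $R=X\cup Y\cup Z$. Reserve for each $c\in R$ two private positions with values $h_c>l_c$. For each triple $\tau$ create a vote that gives $c$ the value $h_c$ if $c\in\tau$, and $l_c$ otherwise. Put $k=q$ and

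$$\kappa(c)=(h_c-\alpha_1)+(q-1)(l_c-\alpha_1).$$

The cap says that $c$ lies in at most one selected triple. So the solutions are exactly the sets of $q$ disjoint triples.

In the remaining cases some value occurs at least $n+2$ times. Subtract it from all entries, so that it becomes $0$. Put $p$ and $r$ in two fixed zero positions, so that leads equal scores. We will have $|R|\le n$, and every constrained candidate not mentioned in the description of a vote takes a zero position.

Since $\alpha$ is not special, it has either at least three nonzero entries, or exactly two with different absolute values.

**Case 2: at least three nonzero entries.** Choose three of them, $a_X,a_Y,a_Z$. Let $R=X\cup Y\cup Z$ and $k=q$. The vote for a triple $(x,y,z)$ gives $a_X$ to $x$, $a_Y$ to $y$ and $a_Z$ to $z$. The caps are $a_X$ on $X$, $a_Y$ on $Y$ and $a_Z$ on $Z$.

If $a_X>0$, the caps say that every element of $X$ is covered at most once. If $a_X<0$, they say that it is covered at least once. With exactly $q$ triples, either condition means exactly once. The same holds for $Y$ and $Z$.

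**Case 3: exactly two nonzero entries $a,b$, with $|a|>|b|$.** Let $R=X\cup Y\cup Z\cup T$. For each $\tau=(x,y,z)\in T$ create three votes. This is a variant of a gadget in [7].

| Vote | receives $a$ | receives $b$ |
|---|---|---|
| $e_\tau$ | $x$ | $\tau$ |
| $e'_\tau$ | $y$ | $\tau$ |
| $f_\tau$ | $\tau$ | $z$ |

*(3a) $a>b>0$.* Let $\deg z$ be the number of triples containing $z$. Put $k=|T|+q$ and

$$\kappa(x)=\kappa(y)=a,\qquad \kappa(\tau)=\max(a,2b),\qquad \kappa(z)=(\deg z-1)b .$$

Given $q$ disjoint triples, select $e_\tau,e'_\tau$ for these triples and $f_\tau$ for all others. This is a solution.

Conversely, take a solution. Since $a+b>\kappa(\tau)$, selecting $f_\tau$ excludes both $e_\tau$ and $e'_\tau$. Let $T^*$ be the set of triples for which both $e_\tau$ and $e'_\tau$ are selected. Every other triple contributes at most one vote, so $|T^*|\ge q$.

The caps on $X\cup Y$ force $|T^*|=q$, and $T^*$ covers each element of $X\cup Y$ exactly once. Every other triple must then contribute exactly one vote. That vote is $f_\tau$, because the caps on $X\cup Y$ are exhausted. The cap on $z$ now forces some triple containing $z$ to lie in $T^*$. So $T^*$ also covers $Z$.

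*(3b) $a>0>b$.* Put $k=3q$ and

$$\kappa(x)=\kappa(y)=a,\qquad \kappa(\tau)=\max(0,a+2b),\qquad \kappa(z)=b .$$

Given $q$ disjoint triples, selecting all three votes of each gives a solution.

Conversely, take a solution and let $T^*$ be the set of triples whose $f_\tau$ is selected. The caps on $Z$ force $T^*$ to cover $Z$. Since $a>a+b>\kappa(\tau)$, selecting $f_\tau$ forces both $e_\tau$ and $e'_\tau$. Hence the triples of $T^*$ are disjoint on $X\cup Y$. So $|T^*|=q$, and $T^*$ solves the 3DM instance.

*(3c) $a<0$.* Apply (3a) or (3b) to the numbers $-a,-b$, obtaining $\tilde k$ and $\tilde\kappa$. Use the actual votes, with values $a,b$, and put

$$k=|W|-\tilde k,\qquad \kappa(c)=\tilde\kappa(c)+W(c).$$

Then $W'(c)\le\kappa(c)$ if and only if $-(W\setminus W')(c)\le\tilde\kappa(c)$. So the solutions are the complements of the solutions for $-a,-b$.

In every case each cap is an explicit sum of polynomially many gaps. Lemma 3 completes the proof of Theorem 2. ∎

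## 3. The special vectors

We normalize special vectors as in their definition.

### 3.1 Two tools

Let $E=V\cup W$. Each of our four problems asks whether $p$ wins some *admissible* set $S\subseteq E$, where admissibility has one of two forms:

$$(\le)\quad |S|=\sigma,\ |S\cap W|\le k;\qquad\qquad (=)\quad |S|=\sigma,\ |S\cap W|=k.$$

CCRV! has form $(=)$ with $\sigma=|V|$. The other three have form $(\le)$:

- for CCRV, take $\sigma=|V|$;
- for CCAV!, take $\sigma=|V|+k$;
- for CCDV!, take $\sigma=|V|-k$ and $W=\emptyset$.

We may assume that an admissible set exists and, once $\sigma$ is fixed, that $k\le|W|$.

Let $s^*$ be the maximum of $S(p)$ over admissible sets. It is computable in logspace: try each value of $|S\cap W|$, and count the votes of $V$ and of $W$ that give $p$ the values $1$, $0$ and $-1$.

**Lemma 4.** For a special vector, if $p$ wins some admissible set, then $p$ wins one with $S(p)=s^*$.

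*Proof.* The admissible sets are the bases of a partition matroid or of a truncation of one. So if $S(p)<s^*$, some single exchange of a vote $v$ for a vote $w$ preserves admissibility and has $w(p)-v(p)\ge1$.

No other candidate $c$ gains more than $1$ in this exchange. This is immediate except for First-Last. There, a gain of $2$ means $w(c)=1$ and $v(c)=-1$. That gives $w(p)\le0\le v(p)$, a contradiction. So $p$ still wins, and we repeat. ∎

A *$g$-factor* of a multigraph is a set of edges with degree exactly $g(u)$ at every vertex $u$. The following reduction is standard [13, 12, 5].

**Lemma 5.** Let the degrees $g$ and nonnegative integer edge weights be given in unary. Deciding whether a $g$-factor of a given weight exists reduces to EM by a logspace many-one reduction. For bipartite multigraphs it reduces to EBM. Factors of minimum and of maximum weight can be found in polynomial time.

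*Proof.* Replace each vertex $u$ by $g(u)$ copies. Replace each edge $e=uv$ by two adjacent vertices $e_u,e_v$. Join $e_u$ to all copies of $u$, and $e_v$ to all copies of $v$. Give the weight of $e$ to the edges from $e_u$ to the copies of $u$, and weight $0$ to the other edges.

Regard $e$ as selected when $e_ue_v$ is not in the matching. Then perfect matchings yield exactly the $g$-factors, with the same weights. The optimization claim follows from [3].

Finally, replace each edge of weight $\omega\ge1$ by a path of $2\omega-1$ edges whose odd-numbered edges are red. All other edges are blue. Weight now equals the number of red edges. Both steps preserve bipartiteness. ∎

In the constructions below, a negative prescribed degree means that the answer is no. The two basic graphs are adapted from [5].

### 3.2 Approval and veto rules

For the trivial rule, $p$ wins every admissible set.

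For Plurality and Veto, each vote affects just one candidate. Process the candidates one at a time. For each $c$, choose how many of the votes affecting $c$ to take from $V$ and from $W$, subject to $S(c)\le s^*$, with equality for $p$. Dynamic programming over the pair $(|S\cap V|,|S\cap W|)$ solves both forms in polynomial time.

For 2-Approval and 2-Veto, regard a vote as an edge joining the two candidates it affects. Define:

- for 2-Approval, $F=S$, $\varphi=\sigma$ and $g(c)=s^*$;
- for 2-Veto, $F=E\setminus S$, $\varphi=|E|-\sigma$ and $g(c)=s^*-E(c)$.

The conditions $|S|=\sigma$ and $S(c)\le S(p)=s^*$ become

$$|F|=\varphi,\qquad \deg_F(p)=g(p),\qquad \deg_F(c)\le g(c)\quad(c\ne p).\tag{1}$$

Add a vertex $x$ with $g(x)=\sum_c g(c)-2\varphi$, and join it to each $c\ne p$ by $g(c)$ parallel edges. Call the resulting graph $H$. Summing degrees shows that the sets of vote edges in its $g$-factors are exactly the sets $F$ satisfying (1).

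Give weight $1$ to the votes of $W$ and weight $0$ to all other edges. Form $(\le)$ is decided by a factor of minimum weight for 2-Approval, and of maximum weight for 2-Veto. So it is in P for both rules.

For 2-Approval, form $(=)$ reduces to EM by Lemma 5. The converse logspace many-one reduction, from EM to 2-Approval-CCRV!, is proved in [5].

For 2-Veto, form $(=)$ is in P. If $s^*=0$, the answer is yes, since no score is positive. Suppose $s^*<0$. Then one of the pools $P\in\{V,W\}$ has too few votes not vetoing $p$ to fill its prescribed share of $S$. Every admissible $S$ with $S(p)=s^*$ contains all those votes. So $F\cap P$ consists of a prescribed number $j$ of edges, all incident with $p$.

Modify $H$ as follows:

1. Delete the edges of $P$ that are not incident with $p$.
2. Move the $p$-ends of the remaining edges of $P$ to a new vertex $p'$.
3. Set $g(p')=j$ and decrease $g(p)$ by $j$.

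The factors of the new graph correspond to the factors of $H$ that have exactly $j$ edges of $P$, all incident with $p$. Each of these gives a winning admissible set. By Lemma 4, every yes-instance has such a factor. So it suffices to test whether the new graph has a factor.

### 3.3 First-Last reduces to EBM

Let $N=|E|$. Scores sum to zero, so the answer is no if $s^*<0$.

Otherwise create vertices $c^+,c^-$ for each candidate $c$, and one further vertex $x$. Put

$$g(c^-)=N,\qquad g(c^+)=N+s^*,\qquad g(x)=ms^*.$$

Add the following edges:

- an edge $u^+v^-$ for each vote with $u$ first and $v$ last;
- $N$ parallel edges $c^+c^-$ for each $c$;
- $2N$ parallel edges $c^+x$ for each $c\ne p$.

The graph is bipartite, with the vertices $c^+$ on one side.

A factor whose set of vote edges is $S$ must use $N-\deg_S(c^-)$ edges $c^+c^-$. It must therefore use $s^*-S(c)$ edges $c^+x$. These last numbers are at most $2N$ and sum to $ms^*$. Hence $S$ extends to a factor exactly when $S(c)\le S(p)=s^*$ for all $c$.

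Let $L=2N+1$. Give weight $L$ to the votes of $V$, weight $L+1$ to the votes of $W$, and weight $0$ to the other edges. The target weight $\sigma L+k$ expresses form $(=)$.

For form $(\le)$, also add $k$ disjoint pairs of vertices of prescribed degree $1$. Join each pair by two edges, of weights $0$ and $1$. A factor now has weight $|S|L+|S\cap W|+j$, where $j\in\{0,\dots,k\}$ can be chosen freely. Since $|S\cap W|+j<L$, the same target expresses form $(\le)$.

By Lemmas 4 and 5, all four problems reduce to EBM by logspace many-one reductions.

### 3.4 EBM reduces to First-Last

We may assume that the sides of the graph are $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$, with $n\ge1$ and $0\le k\le n$. Other instances are trivial.

Build a digraph from the following paths, each with new interior vertices:

- one arc from $a_i$ to $b_j$ for each blue edge $a_ib_j$;
- a path of two arcs from $a_i$ to $b_j$ for each red edge $a_ib_j$;
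- a *return path* of $n$ arcs from $b_i$ to $a_i$ for each $i$.

Call an arc set *balanced* if indegree equals outdegree at every vertex. A balanced set uses each path entirely or not at all. So the balanced sets are exactly those that consist of the return paths for some $I\subseteq\{1,\dots,n\}$, together with the paths of a perfect matching between $\{a_i\}_{i\in I}$ and $\{b_i\}_{i\in I}$.

If that matching has $\rho$ red edges, the set has $|I|(n+1)+\rho$ arcs, where $0\le \rho\le n$. Therefore a balanced set of size $K=n(n+1)+k$ exists if and only if the EBM instance is a yes-instance. If the digraph has fewer than $K$ arcs, output a fixed no-instance.

The candidates are the vertices of the digraph and three more candidates $p,r,d$. As in [5], each arc $u\to v$ gives a vote in $W$ with $v$ first and $u$ last. Candidate $p$ always scores $0$, so $p$ wins exactly when all scores are $0$. In particular, $p$ wins $W'\subseteq W$ exactly when $W'$ is balanced.

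- For CCAV!, register no votes and add exactly $K$.
- For CCDV!, register $W$ and delete exactly $|W|-K$.
- For CCRV and CCRV!, register $K$ votes with $r$ first and $d$ last, and use budget $K$. All the registered votes must be replaced, since otherwise $r$ beats $p$.

These are logspace many-one reductions. In the last one the budget equals $|V|$. So First-Last-CCRV remains EBM-hard even with no limit on the number of replacements.

## 4. Exact deletion

We use the following result of Hemaspaandra and Schnoor [8].

> For a pure scoring rule, CCDV is in P if the rule is, for all large $m$, equivalent to Plurality, 2-Approval, First-Last, 3-Veto, or $(0,\dots,0,-b,-a)$ with fixed $a\ge b\ge0$. Otherwise CCDV is NP-complete.

CCDV dtt-reduces to CCDV! by trying every number of deletions. This gives the entry marked †. The special vectors were handled in Section 3, so two families remain. Assume $k\le|V|$.

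**3-Veto.** Use the vector $(0,\dots,0,-1,-1,-1)$. If $p$ wins a nonempty electorate, we can delete one more vote and keep $p$ a winner. Delete a vote vetoing $p$ if there is one, and any vote otherwise. So CCDV! has the same answer as CCDV, which is in P.

**The vector $(0,\dots,0,-b,-a)$.** Scale so that $a>b\ge1$ are fixed integers. We must keep $\sigma=|V|-k$ votes. Let $Q$ be the set of votes giving $p$ zero points. Adding a vote of $Q$ never hurts $p$. If $|Q|\ge\sigma$, the answer is yes, so assume $|Q|<\sigma$.

**Lemma 6.** Let $S$ be a winning set of size $\sigma$ that contains as many votes of $Q$ as possible. Then $|Q\setminus S|<2a^2$.

*Proof.* Suppose not. Then $N=|S\setminus Q|>|Q\setminus S|\ge2a^2$. It suffices to find between $1$ and $a$ votes of $S\setminus Q$ whose deletion keeps $p$ a winner. Replacing them by votes of $Q\setminus S$ then contradicts the choice of $S$.

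A vote with $p$ last can always be deleted. So assume that all $N$ votes have $p$ next to last, and let $N_c$ of them have $c$ last.

If $\sum_c\min(N_c,b)\ge a$, delete $a$ votes, at most $b$ for each $c$. Then $p$ gains $ab$ points and nobody gains more.

Otherwise, at most $(a-1)/b$ candidates have $N_c\ge b$, and the others account for at most $a-1$ votes. So some $c$ has $N_c\ge b(N-a+1)/(a-1)$. Delete one of these $N_c$ votes. Only $p$ and $c$ gain points. Afterwards $p$ scores $-b(N-1)$, and $c$ scores at most $-a(N_c-1)$. Since $N\ge2a^2$,

$$a(N_c-1)-b(N-1)\ \ge\ \frac{bN}{a-1}-ab-a+b\ \ge\ 0 .$$

So $p$ still wins. ∎

Enumerate the polynomially many possibilities for $Q\setminus S$. Also enumerate the numbers of kept votes with $p$ last and with $p$ next to last, subject to $|S|=\sigma$. This fixes the score of $p$.

Each vote outside $Q$ affects exactly one candidate besides $p$. Dynamic programming over the candidates, with one counter for each of these two kinds of votes, decides whether everyone can be kept at or below the score of $p$. So CCDV! is in P.

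## 5. Proof of Theorem 1

Deleting an entry from a special vector leaves a special vector. So for a pure rule there are two possibilities.

*Some vector is non-special.* Then all longer vectors are non-special. Theorem 2 shows that CCRV, CCRV! and CCAV! are NP-hard, and they are clearly in NP. Section 4 gives the CCDV! column.

*All vectors are special.* For $m\ge5$ the type of a special vector is unique. Passing from $m$ to $m+1$ either preserves the type or increases the number of nonzero entries in the normalized vector. That number is at most two, so the type is eventually constant, and Section 3 applies.

The finitely many shorter vectors do not affect the conclusions. With a bounded number of candidates there are boundedly many kinds of votes, so each problem can be solved in logspace by enumerating multiplicities. The instances produced from EM and EBM can be padded with candidates who always receive zero points. ∎
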